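\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\VV}{\mathcal V}
\newcommand{\pp}{\mathfrak p}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

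\begin{document}

\title{Pair correlation of hyperbolic lattice angles at the smallest scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice in $\PSL_2(\R)$ and let $\omega$ be a point in the upper half plane. We determine how far below the mean spacing the Boca--Popa--Zaharescu formula for the pair correlation of the angles of $\Gamma\omega$ remains valid. For every arithmetic lattice and every CM point we find the asymptotics down to the scale of the smallest gap. They agree with the formula unless a geodesic through two orbit points ends in a cusp, in which case there is an explicit phase transition. For an arbitrary lattice and almost every point we find the exact range of validity, which depends on whether $\Gamma$ is cocompact.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The pair correlation of $N$ points on a circle counts the pairs whose distance is at most a fixed multiple of the mean spacing. As there are about $N^2$ pairs, the count remains meaningful for much shorter windows, down to length $N^{-2}$, the size of the smallest gap among independent random points. Limit theorems at the mean spacing give no asymptotics on these scales.

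For directions in Euclidean lattices, spacing statistics were computed in \cite{BCZ,BZ,MS,EMV}. In the hyperbolic setting one takes a lattice $\Gamma\subset\PSL_2(\R)$ and a point $\omega\in\HH$, and considers the angles $\theta_\gamma$ of the rays $\omega\to\gamma\omega$. For $\Gamma=\PSL_2(\Z)$ and $\omega=i$ their pair correlation was found by Boca, Pa\c sol, Popa and Zaharescu \cite{BPPZ}. Boca, Popa and Zaharescu \cite{BPZ} conjectured a formula for all $\Gamma$ and $\omega$, and proved it for the modular group at $i$ and at $\rho=e^{\pi i/3}$. Kelmer and Kontorovich \cite{KK} proved the conjecture with a power saving, Risager and S\"odergren \cite{RS} extended this to all dimensions, and Marklof and Vinogradov \cite{MV} obtained all local statistics. These papers work at the mean spacing. Here we let the window shrink as far as possible.

Let $V$ be the area of $\Gamma\backslash\HH$, and put $\ell(\gamma)=d(\omega,\gamma\omega)$ and $\|\gamma\|^2=2\cosh\ell(\gamma)$. The number of $\gamma$ with $\|\gamma\|\le Q$ is asymptotic to $B_Q=\pi Q^2/V$. We study
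\[
\RR_Q(\xi)=\#\Big\{(\gamma,\gamma')\in\Gamma^2:\ \sqrt2<\|\gamma\|,\|\gamma'\|\le Q,\ \ \frac{\theta_{\gamma'}-\theta_\gamma}{2\pi}\in\Big(0,\frac{\xi}{B_Q}\Big]+\Z\Big\}.
\]
Distinct orbit points on a common ray are not counted. They are negligible for fixed $\xi$, but would mask the smallest scales (Remark \ref{R1}). The formula of \cite{BPZ,KK} says that, for fixed $\xi>0$ and $Q\to\infty$,
\begin{equation}\label{1.1}
\RR_Q(\xi)\sim B_QR_2(\xi),
\end{equation}
where
\[
R_2(\xi)=\int_0^\xi g_2,\qquad g_2\Big(\frac\xi V\Big)=\frac{V}{\pi\xi^2}\sum_{M\in\Gamma}f_\xi\big(\ell(M)\big).
\]
Here $f_\xi(\ell)=\ell$ if $\xi\ge\sinh\ell$, and otherwise
\begin{equation}\label{1.2}
f_\xi(\ell)=\ell-\log v_++\max\{0,\log v_-\},\qquad v_\pm=\cosh\ell\pm\sqrt{\sinh^2\ell-\xi^2}.
\end{equation}
We have $g_2(0)=\frac V\pi\sum_{\ell(M)>0}(e^{2\ell(M)}-1)^{-1}>0$. Thus for bounded $\xi$ the right side of \eqref{1.1} has the order of
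\[
H:=\xi Q^2,
\]
and the largest conceivable range for \eqref{1.1} is $H\to\infty$.

We first treat arithmetic lattices and their CM points (see Section \ref{sec4}). For $\PSL_2(\Z)$ these are the points with $\operatorname{Re}\omega,|\omega|^2\in\Q$. Let $\CC$ be the set of $M\in\Gamma$ with $\ell(M)>0$ for which the ray $\omega\to M\omega$ ends at a cusp. For $M\in\CC$, choose coordinates in which this cusp is $\infty$ and its stabilizer $\Gamma_\infty$ is generated by $z\mapsto z+1$. With $y_\gamma=\im\gamma\omega$ in these coordinates, define
\[
W_M(\lambda)=2V\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma\\ y_\gamma>y_*}}\big(y_*^{1/2}y_\gamma^{1/2}-y_*^{2/3}y_\gamma^{1/3}\big),\qquad y_*=\Big(\frac{e^{2\ell(M)}-1}{V\lambda}\Big)^2\im\omega .
\]
This function vanishes for small $\lambda$, and we will see that it tends to $1$ as $\lambda\to\infty$. Finally, let $\beta<1$ be the maximum of $\frac23$ and of the numbers $s\in(\frac12,1)$ for which $s(1-s)$ is a Laplace eigenvalue of $\Gamma\backslash\HH$.

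\begin{theorem}\label{T1}
Let $\Gamma$ be an arithmetic lattice, $\omega$ a CM point, and $\xi_0>0$. Then $\CC$ is finite, and $\RR_Q(\xi)=0$ when $H$ is less than a positive constant. Uniformly for $\xi\le\xi_0$ and $H\ge2$,
\begin{equation}\label{1.3}
\RR_Q(\xi)=B_QR_2(\xi)-H\sum_{M\in\CC}\frac{1-W_M(\xi Q)}{e^{2\ell(M)}-1}+O\Big(\frac{H}{(\log H)^{1/6}}\Big).
\end{equation}
For some constant $C$ and every $\eps>0$, the error term is also
\begin{equation}\label{1.4}
\ll H^{\beta+\eps}Q^{C/\log H}+\#\CC\cdot\min\big\{\xi H,\ H^{\beta+\eps}\xi^{\beta-1}\big\}.
\end{equation}
\end{theorem}

The minimum in \eqref{1.4} is at most $H^{1/(2-\beta)+\eps}$. Hence there is a power saving as soon as $\log H$ exceeds a large multiple of $\sqrt{\log Q}$. We do not know whether one holds in general for smaller $H$. For fixed $\xi$ and the modular group the error is $O(Q^{4/3+\eps})$, compared with $O(Q^{2-1/26+\eps})$ in \cite{KK}.

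\begin{corollary}\label{C1}
In the setting of Theorem \ref{T1}, the smallest nonzero angle between two rays with $\|\gamma\|\le Q$ has order $Q^{-4}$. Formula \eqref{1.1} holds in the whole range $H\to\infty$, $\xi\le\xi_0$ if and only if $\CC=\emptyset$. In particular it does so whenever $\Gamma$ is cocompact.
\end{corollary}

The two points treated in \cite{BPZ} therefore behave differently. For $\omega=i$ the set $\CC$ is empty. For $\omega=\rho$ it consists of nine elements with $e^{\ell(M)}=3$, so that as $\xi\to0$
\[
\frac{\RR_Q(\xi)}{\xi B_Q}\longrightarrow\begin{cases}g_2(0)&\text{if }\xi Q\to\infty,\\ g_2(0)-\frac38&\text{if }\xi Q\to0\text{ and }\xi Q^2\to\infty.\end{cases}
\]

At a typical point \eqref{1.1} never holds in the whole range, and the exact loss can be determined for every lattice. Let $\psi$ be positive, nondecreasing and unbounded. We say that \eqref{1.1} \emph{holds down to $\psi$} at $\omega$ if, for every $\xi_0$, it holds uniformly for $\psi(Q)Q^{-2}\le\xi\le\xi_0$ as $Q\to\infty$.

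\begin{theorem}\label{T2}
Let $\Gamma$ be any lattice in $\PSL_2(\R)$. Consider the condition
\begin{align}
\int^\infty\frac{dQ}{Q\,\psi(Q)}&<\infty&&\text{if $\Gamma$ has cusps},\label{1.5}\\
\lim_{Q\to\infty}\psi(Q)\,\frac{\log\log\log Q}{\log\log Q}&=\infty&&\text{if $\Gamma$ is cocompact}.\label{1.6}
\end{align}
If it is satisfied, then \eqref{1.1} holds down to $\psi$ at almost every $\omega\in\HH$. Otherwise \eqref{1.1} holds down to $\psi$ at almost no $\omega$.
\end{theorem}

The proofs run as follows.

\emph{Step 1.} Following \cite{BPPZ,KK}, we sort the pairs by $M=\gamma^{-1}\gamma'$. Each $M$ leads to counting orbit points in a region of area about $He^{-2\ell(M)}$ around the geodesic through $\omega$ and $M\omega$ (Section \ref{sec2}).

\emph{Step 2.} In Section \ref{sec3} we count these points with Selberg's exponent, keeping track of the height of the region in the cusps. At a CM point this settles the terms with $e^{\ell(M)}\le\sqrt H$, except those in $\CC$, which are computed directly (Section \ref{sec4}).

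\emph{Step 3.} At a CM point about $H$ terms remain, so the trivial bound is as large as the main term. A descent on a Markoff-type surface shows that most of them vanish. The half-turn about $\omega$ need not preserve $\Gamma\omega$, so the descent creates denominators, and it gives nothing for small $H$. There we use a sieve instead (Section \ref{sec5}).

\emph{Step 4.} For typical $\omega$ the long terms are bounded on average over $\omega$. When $\Gamma$ has cusps, the threshold is set by the excursions of a single geodesic (Section \ref{sec6}). When $\Gamma$ is cocompact, we show that different $M$ behave independently, and the threshold is set by a Poisson large deviation (Section \ref{sec7}).

\section{Preliminary computations}\label{sec2}

Throughout, $\xi\le\xi_0$, $Q$ is large, and
\[
X=Q^2=2\cosh R,\qquad \alpha=2\pi\xi/B_Q=2VH/X^2 .
\]
Constants may depend on $\Gamma,\omega,\xi_0,\eps$. In this section they are uniform for $\omega$ in a compact set free of elliptic points. The letter $M$ denotes an element of $\Gamma$ with $\ell=\ell(M)>0$, and we put
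\[
m=e^\ell,\qquad L=H/m^2 .
\]
Then $\ell\gg1$ and $\#\{M:m\le T\}\ll T$. Let $c_M$ be the unit speed geodesic with $c_M(0)=\omega$ and $c_M(\ell)=M\omega$.

For $z\in\HH$ let $r=d(z,\omega)$, $r'=d(z,M\omega)$, and let $d_M$ be the distance from $z$ to $c_M$. Let $\vartheta$ and $\phi$ be the angles of the triangle $(\omega,M\omega,z)$ at $z$ and at $\omega$. We call $j=\lfloor R-r\rfloor$ the \emph{depth} of $z$. Viewing points as vectors in the hyperboloid model, put $h=\det(\omega,M\omega,z)$. Then
\begin{equation}\label{2.1}
\begin{split}
|h|&=\sinh\ell\,\sinh d_M=\sinh r\,\sinh r'\sin\vartheta,\\
h^2&=1-a^2-b^2-c^2+2abc,\qquad (a,b,c)=(\cosh\ell,\cosh r,\cosh r').
\end{split}
\end{equation}

Let $\Omega_M=\{z:0<r'\le r\le R,\ 0<\vartheta\le\alpha\}$. Let $\NN_M$ be the number of $\gamma\in\Gamma$ with $\gamma\omega\in\Omega_M$, those with $r=r'$ having weight $\frac12$. Applying $\gamma^{-1}$ to the triangle $(\omega,\gamma\omega,\gamma M\omega)$ gives
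\begin{equation}\label{2.2}
\RR_Q(\xi)=\sum_M\NN_M .
\end{equation}

\begin{lemma}\label{L2.1}
{\em (i)} On $\Omega_M$ we have $\phi\ll\alpha e^r/m^2$ and $\sinh d_M\ll Le^{-2j}$. The part of $\Omega_M$ of depth $j$ has area $O(Le^{-2j})$ and contains $O(1+Le^{-2j})$ orbit points.

{\em (ii)} If $z\in\Omega_M\cap\Gamma\omega$ and $\tau=\alpha e^r/m$ is small enough, then $r=\ell+r'+O(\tau^2)$.

{\em (iii)} If $L\ge1$, the part of $\Omega_M$ where $r\ge R-\log L$ lies within distance $\log L+O(1)$ of the point $o_M=c_M(R-\log L)$.
\end{lemma}

\begin{proof}
Put $v=(\cosh\ell-\sinh\ell\cos\phi)^{-1}$, $\Xi=v\sinh\ell\sin\phi$ and $\kappa=2v\cosh\ell-1\in(0,m^2]$. Then
\begin{equation}\label{2.3}
\Xi^2=(m-v)(v-1/m),\qquad dv/v=-\Xi\,d\phi,
\end{equation}
and the cosine and cotangent rules become
\begin{equation}\label{2.4}
2v\cosh r'=e^r+\kappa e^{-r},\qquad 2\Xi\cot\vartheta=e^r-\kappa e^{-r}.
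\end{equation}
The condition $r'\le r$ reads $\tanh r\cos\phi\ge\cos\phi_1$, where $\cos\phi_1=\tanh(\ell/2)$. It forces $\phi<\phi_1$, that is, $v>1$. Whenever $v>1$ and $\Xi\ll1$, \eqref{2.3} gives $m-v\ll1$, and hence
\begin{equation}\label{2.5}
v\asymp m,\qquad m-v\ll\Xi^2/m,\qquad\phi\ll\Xi/m^2 .
\end{equation}
On $\Omega_M$ we have $\Xi\ll\alpha e^r\ll1$ by \eqref{2.4}. Since $\sinh d_M=\sinh r\sin\phi$, this proves (i).

In (ii), \eqref{2.5} gives $v=m(1+O(\tau^2))$ and $\kappa=m^2(1+O(\tau^2))$. By \eqref{2.4}, $\cosh r'=(1+O(\tau^2))\cosh(r-\ell)$ and $r\ge\ell-O(\tau^2)$. The claim follows because $r'\gg1$.

In (iii), put $s=R-\log L\ge-O(1)$. As $\phi\ll L/X$, we get
\[
\cosh d(z,o_M)=\cosh(r-s)+\sinh r\sinh s\,(1-\cos\phi)\ll L.\qedhere
\]
\end{proof}

The next lemma is a uniform version of the volume computations in \cite{BPZ,KK}. We write $|\Omega|$ for hyperbolic area and put
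\[
A_M=X\int_0^{V\xi}f_\eta(\ell)\,\frac{d\eta}{\eta^2},\qquad\text{so that}\qquad B_QR_2(\xi)=\frac1V\sum_MA_M .
\]

\begin{lemma}\label{L2.2}
We have $|\Omega_M|=A_M+O(1)$ and $A_M\ll L$.
\end{lemma}

\begin{proof}
Fix $\phi\in(0,\phi_1)$ and put $x_0=2\Xi\cot\alpha$. By \eqref{2.4}, the condition $\vartheta\le\alpha$ means $e^r\ge x_1$, where $x_0\le x_1\le x_0+m$. The condition $r'\le r$ means $e^r\ge x_2$, where $x_2^2=(\cos\phi+\cos\phi_1)/(\cos\phi-\cos\phi_1)$. Counting both sides of $c_M$, with $x=\max\{x_1,x_2\}$,
\[
|\Omega_M|=\int_0^{\phi_1}(X-x-1/x)_+\,d\phi=X\int_0^{\phi_1}\Big(1-\frac{\Xi}{V\xi}\Big)_+d\phi+O(1).
\]
Indeed, both integrands vanish unless $\Xi\ll\xi$, hence unless $\phi\ll\xi/m^2$. On that set $x+1/x=X\Xi/(V\xi)+O(m+x_2)$, and $\int_0^{\phi_1}x_2\,d\phi\ll1$. This also shows that the main term is $O(L)$.

To identify it with $A_M$, write $(1-\Xi/V\xi)_+=\int_0^{V\xi}\Xi\,1_{\Xi\le\eta}\,\eta^{-2}d\eta$. By \eqref{2.3}, $\int_0^{\phi_1}\Xi\,1_{\Xi\le\eta}\,d\phi$ is the integral of $dv/v$ over the $v\in[1,m]$ with $v^2-2v\cosh\ell+1+\eta^2\ge0$. By \eqref{1.2} this equals $f_\eta(\ell)$.
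\end{proof}

\section{Approximating the number of orbit points by areas}\label{sec3}

Call a subset of $\HH$ \emph{tame} if, in the hyperboloid model, it is semialgebraic and described by a bounded number of polynomials of bounded degree. The regions of Section \ref{sec2} are tame. Put $Y(o)=\exp d(o,\Gamma\omega)$. In a cusp this is comparable to the height of $o$, and a unit disc contains $\gamma o$ for $O(Y(o))$ elements $\gamma$. Hence, for $\Gamma$-invariant $\varphi\ge0$,
\begin{equation}\label{3.1}
\int_{d(z,o)\le r}\varphi\ll Y(o)\,e^r\int_{\Gamma\backslash\HH}\varphi .
\end{equation}

For discs with a fixed center, the exponent below is Selberg's (see \cite[Chapter 12]{Iw}). The proof uses an energy estimate in the spirit of Lax and Phillips \cite{LP}.

\begin{proposition}\label{P3.1}
Let $L\ge1$ be any number, and let $\Omega$ be a tame subset of the disc of radius $\log L$ about $o$. With $Y=Y(o)$,
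\[
\#\{\gamma\in\Gamma:\gamma\omega\in\Omega\}=|\Omega|/V+O\big(Y(L/Y)^{\beta+\eps}\big).
\]
\end{proposition}

\begin{proof}
The error is trivially $O(L)$, so assume that $L/Y$ is large. We first obtain the error term $O(L^{\beta+\eps}Y^{1/2})$, and then improve the dependence on $Y$.

\emph{Smoothing.} In this proof $(r,\phi)$ are polar coordinates about $o$. Put $\delta=L^{-1/3}$ and discard the part of $\Omega$ where $e^r\le L^{2/3}$, at a cost $O(L^{2/3})$. Let $\Omega^+$ (respectively $\Omega^-$) be obtained by thickening (respectively thinning) $\Omega$ by $2\delta$, first in $r$ and then in $\phi$. By the Tarski--Seidenberg theorem all the sets involved are tame, so they meet each ray and each circle about $o$ in $O(1)$ intervals. In particular $|\Omega^+\setminus\Omega^-|\ll\delta L$.

Let $\chi^\pm$ be the indicator of $\Omega^\pm$, mollified in $\phi$ at scale $\delta$. Let $u_\delta(z)=\sum_\gamma k(z,\gamma\omega)$, where $k\ge0$ is a smooth radial bump of mass one and radius $\delta$. The count lies between $\int\chi^-u_\delta$ and $\int\chi^+u_\delta$. Let $\chi$ be either of $\chi^\pm$ and put $\tilde\chi=\chi\sqrt{\sinh r}$. The angular Fourier modes of $\chi$ with $|n|>L^{1/2}$ contribute $O(1)$, and we omit them. The projection $1/V$ of $u_\delta$ on the constants gives $|\Omega|/V+O(\delta L)$.

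\emph{The tempered spectrum.} Let $A=-\Delta-\frac14$. For $\mu\in\{\eps,2\eps,\dots\}$ let $\mathcal H_\mu\subset L^2(\Gamma\backslash\HH)$ be the spectral subspace where $(\mu-\eps)^2\le A<\mu^2$. We claim that
\begin{equation}\label{3.2}
\int\chi u\ll\mu^{-1}Y^{1/2}L^{1/2+O(\eps)}\qquad(u\in\mathcal H_\mu,\ \|u\|=1).
\end{equation}
Split the modes $|n|\le L^{1/2}$ into $O(\log L)$ blocks: $|n|<N$ with $N=1+\mu$, and $N/2\le|n|<N$ with $N=2^i(1+\mu)$, $i\ge1$. Let $\Pi$ be the projection on one block, and put $w=w[u]=\Pi u\sqrt{\sinh r}$, a function of $r$ with values in $L^2(d\phi)$. If $\VV$ multiplies the $n$th mode by $(n^2-\frac14)/\sinh^2r$, then
\begin{equation}\label{3.3}
w''+\mu^2w=\VV w-w[(A-\mu^2)u].
\end{equation}
Choose $r_0\ge1$ with $e^{r_0}\asymp N/(1+\mu)$ such that $\|\VV\|+\|\VV'\|\le\frac12\mu^2e^{2(r_0-r)}$ for $r\ge r_0$. In that range
\[
E_u:=\|w'\|^2+\langle(\mu^2-\VV)w,w\rangle\asymp\|w'\|^2+\mu^2\|w\|^2,
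\]
\[
E_u'=-\langle\VV'w,w\rangle-2\operatorname{Re}\langle w',w[(A-\mu^2)u]\rangle .
\]
Let $E(r)$ be the supremum of $E_u(r)$ over unit vectors $u\in\mathcal H_\mu$. It is locally bounded by elliptic regularity. Since $A-\mu^2$ preserves $\mathcal H_\mu$ and has norm at most $2\eps\mu$ there, we have $|E_u'|\le C(\eps+e^{2(r_0-r)})E$ with $C$ absolute. Applying \eqref{3.1} to $|u|^2$, $|\nabla u|^2$ and $|(A-\mu^2)u|^2$ gives
\[
E_u(r_0)\le\int_{r_0}^{r_0+1}(E_u+|E_u'|)\,dr\ll\mu^2Ye^{r_0}.
\]
By Gronwall's inequality, $E\ll\mu^2Ye^{r_0}L^{C\eps}$ on $I=[\frac23\log L-1,\log L+1]$. This interval carries $\chi$, and on it $r\ge r_0$ and $\|\VV\|\ll1$.

Write $w=e^{i\mu r}b_++e^{-i\mu r}b_-$ with $b_\pm=\frac12e^{\mp i\mu r}(w\pm w'/i\mu)$. Then $\|b_\pm'\|=\|w''+\mu^2w\|/2\mu$, so by \eqref{3.3}
\[
\|b_\pm\|+\|b_\pm'\|\ll(Ye^{r_0})^{1/2}L^{C\eps}\quad\text{on }I.
\]
The functions $\Psi_\pm(r,\phi)=\int_r^\infty\tilde\chi(s,\phi)e^{\pm i\mu s}ds$ are $O(L^{1/2}/\mu)$ and have variation $O(L^{1/2})$ in $\phi$. For any function $g$ on the circle and any block but the first,
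\begin{equation}\label{3.4}
\|\Pi g\|^2\ll\|g(\cdot+1/N)-g\|^2\ll N^{-1}\sup|g|\cdot\operatorname{Var}g .
\end{equation}
Thus $\|\Pi\Psi_\pm\|\ll\mu^{-1}(Le^{-r_0})^{1/2}$, and for the first block this bound is trivial. Integrating $\iint\tilde\chi e^{\pm i\mu r}b_\pm\,dr\,d\phi$ by parts in $r$ over $I$ proves \eqref{3.2}.

Let $u_\mu$ be the projection of $u_\delta$ on $\mathcal H_\mu$. For $T\ge1$ the local Weyl bound \cite[Proposition 7.2]{Iw} gives $\sum_{\mu\le T}\|u_\mu\|^2\ll T^2$. From $\|\Delta u_\delta\|\ll\delta^{-3}$ we get $\sum_{\mu>T}\|u_\mu\|^2\ll\delta^{-6}T^{-4}$. By Cauchy--Schwarz on dyadic ranges, $\sum_\mu\|u_\mu\|/\mu\ll\delta^{-1/2}$. So the tempered spectrum contributes $O(L^{2/3+O(\eps)}Y^{1/2})$.

\emph{Small eigenvalues.} Let $u$ be a normalized eigenfunction with eigenvalue $s(1-s)$, $\frac12<s<1$. Its coefficient in $u_\delta$ is $O(1)$. Define the blocks and $r_0$ with $\mu=s-\frac12$. Now $w''=(\mu^2+\VV)w$, so $\|w'\|^2+\mu^2\|w\|^2$ has logarithmic derivative at most $2\mu+\|\VV\|/\mu$ in absolute value. It is $O(YN)$ at $r_0$ by \eqref{3.1}. Hence $\|w\|\ll(YN)^{1/2}L^{s-1/2}$ on $I$, while $\|\Pi\tilde\chi\|\ll(L/N)^{1/2}$ by \eqref{3.4}. The contribution is $O(L^{s+\eps}Y^{1/2})$. After renaming $\eps$, the total error is $O(L^{\beta+\eps}Y^{1/2})$.

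\emph{The dependence on $Y$.} Using the trivial bound when $Y>L$, we may replace $Y^{1/2}$ by $Y^{1/2-\eps}$. We are done if $Y$ is bounded, so let $o$ lie at height $\asymp Y$ in a cusp. The disc $r\le\log Y$ contributes $O(Y)$. Cut the rest of $\Omega$ into $\lceil Y\rceil$ equal sectors. Each piece lies within distance $\log(L/Y)+O(1)$ of the point $o_i$ with $r=\log Y$ on its bisector. On the circle $r=\log Y$, the point at angle $\phi$ from the vertical has height $\gg1$ and $\ll\min\{Y^2,\phi^{-2}\}$. So the sectors can be numbered in such a way that $Y(o_i)\ll(Y/i)^2$. The total error is then
\[
\ll(L/Y)^{\beta+\eps}\sum_{i\le\lceil Y\rceil}(Y/i)^{1-2\eps}\ll Y(L/Y)^{\beta+\eps}.\qedhere
\]
\end{proof}

For $L=H/m^2\ge1$, let $\NN_M^*$ be the part of $\NN_M$ coming from $r\ge R-\log L$. Lemmas \ref{L2.1} and \ref{L2.2} and Proposition \ref{P3.1} give
\begin{equation}\label{3.5}
\NN_M^*=A_M/V+O\big(L^{\beta+\eps}\,Y(o_M)^{1-\beta-\eps}\big).
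\end{equation}

\section{CM points and geodesics ending in a cusp}\label{sec4}

In this section and the next $\Gamma$ is arithmetic (see \cite{MR}). Thus there are a totally real field $F\subset\R$ of degree $n$, a quaternion algebra $B\subset M_2(\R)$ over $F$ which is definite at the other real places, and an order $\OO\subset B$ whose norm one group is commensurable with $\Gamma$ modulo $\pm1$. The commensurator of $\Gamma$ is the image of the group $B^+$ of elements of positive determinant. A \emph{CM point} is a point of $\HH$ fixed by a noncentral element of $B^+$.

Let $\omega$ be such a point. It is fixed by some $\bv_\omega\in B$ of trace zero, and $\bv_\omega^2=-D$ with $D$ totally positive. For $p=g\omega$ with $g\in B^+$, put $\bv_p=g\bv_\omega g^{-1}$. This element acts as the half-turn $\sigma_p$ about $p$, and $\bv_p/\sqrt D$ represents $p$ in the hyperboloid model. We scale so that $\bv_p\in2\OO$ for all $p\in\Gamma\omega$. Then, for $z\in\Gamma\omega$, the numbers
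\[
t=-\tfrac12\tr(\bv_\omega\bv_{M\omega})=D\cosh\ell,\qquad k=\tfrac12\tr(\bv_\omega\bv_{M\omega}\bv_z)=\pm D^{3/2}h
\]
lie in $\OO_F$. By definiteness, the other conjugates of $k$ are bounded, and those of $\cosh d(p,q)$ lie in $[-1,1]$ for all $p,q\in B^+\omega$. In particular $|h|\gg1$ unless $h=0$. By \eqref{2.1} and Lemma \ref{L2.1}, every $z\in\Omega_M\cap\Gamma\omega$ satisfies
\begin{equation}\label{4.1}
1\ll|k|\ll He^{-2j}/m .
\end{equation}
Hence $\RR_Q(\xi)=0$ for small $H$, and $\RR_Q(\xi)\ll1$ for bounded $H$. From now on $H$ is large. By \eqref{4.1} we also have $\NN_M=\NN_M^*+O(\log H)$ when $m\le\sqrt H$.

The endpoints of $c_M$ are the fixed points of
\[
\bw=\bv_\omega\bv_{M\omega}+t\in\OO,\qquad\tr\bw=0,\qquad\bw^2=t^2-D^2 .
\]

\begin{lemma}\label{L4.1}
The set $\CC$ is finite, and $Y(o_M)\ll m$ for $M\notin\CC$.
\end{lemma}

\begin{proof}
This is clear if $\Gamma$ is cocompact. Otherwise we may assume $B=M_2(\Q)$ and $\OO=M_2(\Z)$. Then $M\in\CC$ exactly when $t^2-D^2$ is a square, which happens for finitely many integers $t$. For other $M$, every $\mathrm{SL}_2(\Z)$-conjugate of $\bw$ has a nonzero integer as lower left entry. So every $\mathrm{SL}_2(\Z)$-translate of $c_M$ is a semicircle of radius at most $\sqrt{t^2-D^2}\ll m$.
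\end{proof}

For the modular group, $M\in\CC$ thus means that $\sinh\ell\in\Q$. At $i$ we have $2\cosh\ell\in\Z$, so this never happens. At $\rho$ we have $3\cosh\ell\in\Z$, so it forces $\cosh\ell=\frac53$ and $m=3$. There are three orbit points at this distance, each given by three elements $M$.

By \eqref{3.5} and Lemma \ref{L4.1}, and since $\beta\ge\frac23$,
\begin{equation}\label{4.2}
\sum_{\substack{m\le\sqrt H\\ M\notin\CC}}\Big|\NN_M-\frac{A_M}V\Big|\ll H^{\beta+\eps}\sum_Mm^{1-3\beta-3\eps}+\sqrt H\log H\ll H^{\beta+\eps}.
\end{equation}

\begin{lemma}\label{L4.2}
For $M\in\CC$ and $\lambda=\xi Q$,
\[
\NN_M=\frac{A_M}V-H\,\frac{1-W_M(\lambda)}{m^2-1}+O\big(\min\{\lambda^2,H^{1+\eps}\lambda^{2\beta-2}\}\big).
\]
Moreover $W_M(\lambda)=1+O(\lambda^{2\beta-2+\eps})$ for $\lambda\ge1$.
\end{lemma}

\begin{proof}
Use the coordinates in the definition of $W_M$, with $\omega=iy_1$ and $M\omega=imy_1$. The orbit consists of horizontal rows of spacing one, at heights $y_\gamma\ll1$, and $O(1/y)$ rows have height at least $y$. In particular $W_M\ll1$. We claim that
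\begin{equation}\label{4.3}
\NN_M=\frac{H\,W_M(\lambda)}{m^2-1}+O(\lambda^2).
\end{equation}
Since $\lambda^2=\xi H$ and $\NN_M\ll H$, we may assume that $\xi$ is small.

Let $z=x+iy\in\Omega_M\cap\Gamma\omega$. Then $|x|/y=\sinh d_M\gg1$ by \eqref{4.1}, and $r'\le r$ means $|z|^2\ge my_1^2$. So $|x|\asymp|z|\gg1$. Now $\xi\gg\sin\phi=\sinh d_M/\sinh r\gg1/|x|$, so $|x|$ is large.

For large $|x|$ and $y\ll1$ we have $r'<r$, the angle $\vartheta$ is acute, and by \eqref{2.1}
\[
2\cosh r=\frac{x^2}{yy_1}\big(1+O(x^{-2})\big),\qquad\sin\vartheta=\frac{2(m^2-1)y_1^2\,y}{|x|^3}\big(1+O(x^{-2})\big).
\]
As $\alpha=2V\lambda Q^{-3}$, membership in $\Omega_M$ amounts to
\[
Qy_1^{1/2}y_*^{1/6}y^{1/3}+O(1)\le|x|\le Qy_1^{1/2}y^{1/2}+O(1).
\]
Only the $O(\lambda^2)$ rows with $y\gg y_*$ can contribute, and on them the lower limit is $\gg1/\xi$, hence large. Counting row by row gives \eqref{4.3}.

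By \eqref{1.2}, $A_M/V=H/(m^2-1)+O(\xi^2H)$. This proves the formula with error $O(\lambda^2)$. Now let $\lambda\ge1$. Since $Y(o_M)\ll1/\xi$, \eqref{3.5} gives $\NN_M=A_M/V+O(H\lambda^{2\beta-2+\eps})$. Comparing with \eqref{4.3} for fixed $\lambda$ and $Q\to\infty$ gives the estimate for $W_M$. These two estimates yield the second error term.
\end{proof}

\begin{remark}\label{R1}
\em The group $\Gamma\cap\sigma_\omega\Gamma\sigma_\omega$ has finite index in $\Gamma$, so it contains $\gg Q$ elements $g$ with $0<\ell(g)\le R/2$. The points $\sigma_\omega g\omega$, $\omega$, $g\omega$ of $\Gamma\omega$ are collinear. Moving the first one to $\omega$, we get $\gg Q$ pairs of distinct orbit points on a common ray. If they were counted, they would dominate $\RR_Q(\xi)$ whenever $\xi Q\to0$.
\end{remark}

\section{The case where $\ell(M)$ is large}\label{sec5}

Let $\sqrt H\le T\ll H$, and let $\mathcal T(T)$ be the number of $M$ with $T<m\le2T$ and $\NN_M\ne0$. By Lemma \ref{L2.1} and \eqref{4.1}, each such $M$ has $\NN_M\ll\log(2+H/T)$. For $T_1,T_2\gg1$ there are $O(T_1T_2^{n-1})$ elements of $\OO_F$ of size at most $T_1$ whose other conjugates have size at most $T_2$. So $k$ takes $O(H/T)$ values, all nonzero.

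Let $K=F(\bv_\omega)$, a totally imaginary quadratic extension of $F$. Let $r_K(x)$ be the number of ideals of $\OO_K$ with relative norm $(x)$, and put $P_k(t)=D(t^2-D^2)+k^2$.

\begin{lemma}\label{L5.1}
There is a nonzero $c_0\in\OO_F$ such that the number of $M$ with a given $t$ is $O(r_K(c_0P_0(t)))$. The number of those for which a given $k$ is attained by some $z\in\Gamma\omega$ is also $O(r_K(c_0P_k(t)))$.
\end{lemma}

\begin{proof}
Consider the $\bw\in\OO$ with $\tr\bw=0$, $\bw^2=t^2-D^2$ and $\frac12\tr(\bw\bv_\omega)=k$. The element $\mathbf u=\bw\bv_\omega-\bv_\omega\bw=2(\bw\bv_\omega-k)$ determines $\bw$, anticommutes with $\bv_\omega$, and satisfies $\mathbf u^2=4P_k(t)$. Fix a nonzero $\mathbf j\in\OO$ anticommuting with $\bv_\omega$, and put $c_0=4\mathbf j^2$. Then $\mathbf{uj}\in\OO_K$ has relative norm $c_0P_k(t)$. Units of relative norm one in $K$ are roots of unity, so there are $O(r_K(c_0P_k(t)))$ such $\bw$. The element $\bw$ attached to $M$ is of this kind with $k=0$, and it determines $M\omega$. This proves the first claim.

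If $k$ is attained by $z=\gamma\omega$, then $\gamma^{-1}\bw\gamma$ is of this kind with the given $k$. It determines the geodesic through $\gamma^{-1}\omega$ and $\gamma^{-1}M\omega$, and the $\Gamma$-orbit of this pair determines $M$ up to $O(1)$ choices. It remains to show that any geodesic carries $O(1)$ points of $\Gamma\omega$ modulo its stabilizer in $\Gamma$ (compare the appendix of \cite{BPZ} for $\omega=\rho$).

The half-turns $\sigma_p$ with $p\in\Gamma\omega$ lie in $\Gamma\sigma_\omega\Gamma$, which is a finite union of left cosets of $\Gamma$. If $p,q$ lie on the geodesic and $\sigma_p\Gamma=\sigma_q\Gamma$, then $\sigma_p\sigma_q\in\Gamma$ translates along it by $2d(p,q)$. So each coset accounts for at most two classes of points.
\end{proof}

The first bound for $\mathcal T(T)$ is a version of Markoff's descent.

\begin{lemma}\label{L5.2}
We have $\mathcal T(T)\ll HT^{-1/2+\eps}Q^{C/\log H}$.
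\end{lemma}

\begin{proof}
Let $z\in\Omega_M\cap\Gamma\omega$, so that $d_M\ll1$. The half-turns about $\omega$ and $M\omega$ preserve $c_M$, $d_M$ and $h^2$. They act on the numbers in \eqref{2.1} by $(b,c)\mapsto(b,2ab-c)$ and $(b,c)\mapsto(2ac-b,c)$. After at most $R/\ell+2\ll\log Q/\log H$ steps, the foot of the perpendicular from $z$ to $c_M$ is $c_M(s)$ with $0\le s\le\ell$. The new values satisfy $b,c>1$ and
\[
bc=\cosh^2d_M\cosh s\cosh(\ell-s)\ll T .
\]
Moreover $qa,qb,qc\in\OO_F$, where $q\le Q^{O(1/\log H)}$ is a power of the norm of $D$ that does not depend on $M$. The other conjugates of $a,b,c$ lie in $[-1,1]$.

By symmetry we may assume $b\le c$. Then $b$ takes $O(q^nT^{1/2})$ values, $h^2$ takes $O(H/T)$ values, and by \eqref{2.1}
\[
(a-bc)^2-(b^2-1)c^2=1-b^2-h^2\ne0 .
\]
Given $b$ and $h^2$, multiplication by $q^4$ turns this into an equation $x^2-d'y^2=n'$ over $\OO_F$ with $d'n'\ne0$, in which all conjugates are at most $(qT)^{O(1)}$. It has $O((qT)^\eps)$ solutions. Indeed, the ideal $(x+y\sqrt{d'})$ of $F(\sqrt{d'})$ divides $n'$, and it has $(\log qT)^{O(1)}$ generators of this size, because units of infinite order in fields of bounded degree have height bounded below. Finally each $a$ arises from $O(T^\eps)$ elements $M$, by Lemma \ref{L5.1}.
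\end{proof}

The second bound does not involve $Q$. It rests on the fact that the two estimates of Lemma \ref{L5.1} are rarely large together. The mean value argument is of the kind introduced by Erd\H os \cite{Erd} and developed by Nair and Tenenbaum \cite{NT}. We include it since we need it over $F$.

\begin{lemma}\label{L5.3}
If $T\ge H/\log H$, then $\mathcal T(T)\ll H(\log H)^{2\sqrt2-3+\eps}$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of $t\in\OO_F$ with $D<t\le2DT$ such that the other conjugates of $t/D$ lie in $[-1,1]$. By Lemma \ref{L5.1} it suffices to show, for each of the $O(H/T)$ values of $k$, that
\begin{equation}\label{5.1}
\sum_{t\in\mathcal B}G(t)\ll T(\log T)^{2\sqrt2-3+O(\eps)},\qquad G(t)=\sqrt{r_K(c_0P_0(t))\,r_K(c_0P_k(t))}.
\end{equation}
Multiplying by a unit turns the box defining $\mathcal B$ into one with all sides $\asymp T^{1/n}$. Hence each residue class modulo an ideal $\mathfrak q$ contains $\#\mathcal B/N\mathfrak q+O(T^{1-1/n})$ elements of $\mathcal B$. Put $\eta=1/(10n)$, $y=T^{1/(\eps\log\log T)}$ and $P=c_0^2P_0P_k$. Then $0<|NP(t)|\le T^5$ on $\mathcal B$.

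Write $G=\prod_\pp G_\pp$, and let $e_\pp$ be the valuation of $P(t)$ at $\pp$. Then $0\le G_\pp\le1+e_\pp/2$, and $G_\pp=1$ if $e_\pp=0$. The primes with $N\pp>y$ thus contribute a factor $(\log T)^{O(\eps)}$. For the others we expand
\[
\prod_{N\pp\le y}G_\pp=\sum_\dd g_\dd,\qquad g_\dd=\prod_{\pp^e\|\dd}(G_\pp-1)1_{e_\pp=e},
\]
where $\dd$ runs over the $y$-smooth ideals. The function $g_\dd$ is periodic modulo $\dd^2$, is supported where $\dd\mid P(t)$, and is bounded by the divisor function $\tau(\dd)$.

Let $\nu(\dd)$ be the density of the condition $\dd\mid P(t)$. It is multiplicative, and $\nu(\pp^e)\ll N\pp^{-\lceil e/4\rceil}$ because $P$ is a quartic with fixed leading coefficient. Rankin's trick with exponent $s=A/\log y$ gives
\[
\sum_{\substack{\dd\ y\text{-smooth}\\N\dd>T^\eta}}\tau(\dd)\nu(\dd)\le T^{-\eta s}\prod_{N\pp\le y}\big(1+O(N\pp^{4s-1})\big)\ll_A(\log T)^{C-\eta\eps A},
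\]
with $C$ independent of $A$. So this sum is smaller than any power of $1/\log T$. The terms with $N\dd\le T^\eta$ therefore contribute $\#\mathcal B\prod_{N\pp\le y}\overline G_\pp+O(T/\log T)$, where $\overline G_\pp$ is the $\pp$-adic mean of $G_\pp$.

The other terms add up to at most $\tau(P(t))^2$. They vanish unless $P(t)$ has a $y$-smooth divisor with norm in $(T^\eta,T^{2\eta}]$, which happens for $O_A(T(\log T)^{-A})$ values of $t$, for every $A$. The ideal $(P(t))$ is a product of $O(1)$ ideals, each prime or of norm at most $T^\eta$. Hence
\[
\sum_{t\in\mathcal B}\tau(P(t))^4\ll\sum_{t\in\mathcal B}\ \sum_{\mathfrak a\mid P(t),\,N\mathfrak a\le T^\eta}\tau(\mathfrak a)^{O(1)}\ll T(\log T)^{O(1)}.
\]
By Cauchy--Schwarz these terms contribute $O(T/\log T)$.

It remains to bound the means. For $\pp\nmid2c_0D$ the mean of $e_\pp$ is at most $4/(N\pp-1)$. Suppose also that $\pp\nmid k$, so that $\pp$ divides at most one of $P_0(t)$ and $P_k(t)$. If $\pp$ splits in $K$, then $G_\pp=\sqrt{1+e_\pp}\le1+(\sqrt2-1)e_\pp$. If $\pp$ is inert, then $G_\pp\le1$, and $G_\pp=0$ when $\pp\,\|\,t^2-D^2$. In the two cases, respectively,
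\[
\overline G_\pp\le1+\frac{4(\sqrt2-1)}{N\pp-1},\qquad\overline G_\pp\le1-\frac2{N\pp}+\frac2{N\pp^2}.
\]
The primes dividing $2c_0Dk$ cost a factor $O(|Nk|^\eps)$, which is $O((\log T)^\eps)$. Split and inert primes both have density $\frac12$, so Mertens' theorem for $F$ and $K$ gives \eqref{5.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C1}]
We use \eqref{2.2}. The terms with $m\le\sqrt H$ are given by \eqref{4.2} and Lemma \ref{L4.2}, and $\sum_{m>\sqrt H}A_M\ll\sqrt H$. What is left is at most a constant times $\sum_T\mathcal T(T)\log(2+H/T)$, where $T$ runs over the numbers $2^i\sqrt H\ll H$.

Using $\mathcal T(T)\ll T$ for $T\le H^{2/3}$ and Lemma \ref{L5.2} otherwise, we get \eqref{1.4}. Using $\mathcal T(T)\ll T$ for $T\le H/\log H$ and Lemma \ref{L5.3} otherwise, we get \eqref{1.3}, since $3-2\sqrt2>\frac16$.

If $\xi Q\to0$ and $H\to\infty$, then \eqref{1.3} gives $\RR_Q(\xi)\sim H\sum_{M\notin\CC}(m^2-1)^{-1}$. This sum is positive, and the corollary follows.
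\end{proof}

\section{Typical points for lattices with cusps}\label{sec6}

Now $\Gamma$ is any lattice. It suffices to prove Theorem \ref{T2} for $\omega$ in a closed Euclidean square $U\subset\HH$ free of elliptic points. Let $\mm\asymp m$ be the value of $m$ at the center of $U$. Let $Z(T)$ be the number of pairs $(M,z)$ with $z\in\Omega_M\cap\Gamma\omega$ and $me^j>T$. The two lemmas below will also serve in the cocompact case.

\begin{lemma}\label{L6.1}
Fix $\omega$. Let $(Q,\xi)$ run through a sequence such that $H\to\infty$ and $Y(o_M)=o(H)$ for each fixed $M$. Then $\sum_{m\le H}\NN_M\ge B_QR_2(\xi)-o(H)$. If moreover $Z(\eps H)=o(H)$ for each fixed $\eps>0$, then \eqref{1.1} holds.
\end{lemma}

\begin{proof}
By \eqref{3.5} and Lemma \ref{L2.2}, for fixed $m_0$ we have
\[
\sum_{m\le m_0}\NN_M^*=B_QR_2(\xi)+O(H/m_0)+o(H).
\]
This gives the first claim. By Lemma \ref{L2.1}(i), the pairs with $me^j\le\eps H$ that are not counted here number $O(\eps H+H/m_0)+O_{m_0}(1)$. This gives the second.
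\end{proof}

\begin{lemma}\label{L6.2}
If $T\ge\eps H$ and $Q$ is large in terms of $\eps$, then $\int_UZ(T)\,d\omega\ll H/T$.
\end{lemma}

\begin{proof}
A pair counted by $Z(T)$ has $\alpha e^r/m\ll1/(\eps X)$. By Lemma \ref{L2.1}, $r=\ell+r'+o(1)$ and $|h|\ll\alpha e^{2r}/m=o(e^r)$. Write $z=MM'\omega$ and regard $h=\det(\omega,M\omega,MM'\omega)$ as a function of $\omega$. By \eqref{2.1}, the gradient of the determinant with respect to one vertex has length $(\sinh^2l+h^2)^{1/2}$, where $l$ is the length of the opposite side. Since $\ell,r'\gg1$,
\[
|\nabla h|\ge\sinh r-\sinh\ell-\sinh r'-2|h|\gg e^r .
\]
For fixed $M$ and $M'$, both $m$ and $e^r$ vary by bounded factors over $U$, and the level curves of the cubic $h$ have bounded length in $U$. By the coarea formula, the pair is counted on a set of measure $O(\alpha e^r/m)$. Given $M$ and $j$, there are $O(e^r/m)$ possible $M'$. So the integral is
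\[
\ll\sum_{\mm e^j\gg T}He^{-2j}\mm^{-2}\ll H/T.\qedhere
\]
\end{proof}

When bounding $Z(\eps H)$ we may assume that $R$ is an integer and $H$ is a power of $2$. Indeed, rounding $R$ up and multiplying $H$ by a factor in $[8,16)$ enlarges $\Omega_M$ and does not decrease depths. The condition $H\ge\psi(Q)$ then implies $H\ge\psi(e^{R/3})$. By Lemma \ref{L6.2}, for fixed $\eps,\eps'$ the inequality $Z(\eps H)>\eps'H$ holds on a set of measure $O(1/H)$. The Borel--Cantelli lemma shows that, if the integral in \eqref{1.5} converges, then for almost every $\omega$ and every $\eps$
\begin{equation}\label{6.1}
Z(\eps H)=o(H)\quad\text{uniformly for }H\ge\psi(Q).
\end{equation}

We also need to know how $c_M$ moves with $\omega$. Define $g_M(\omega)\in\PSL_2(\R)$ by $g_M(\omega)(ie^{-s})=c_M(s)$. Its first two derivatives are bounded on $U$, uniformly in $M$. The endpoint of $c_M$ is $e_M(\omega)=g_M(\omega)0$. Let $\Lambda_M$ be the differential at $\omega_1\in U$ of $\omega\mapsto g_M(\omega_1)^{-1}e_M(\omega)$.

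Let $u_\pm$ be the unit vectors at $\omega_1$ pointing to $M^{\pm1}\omega_1$. A tangent vector $\dot\omega$ produces a Jacobi field along $c_M$ whose normal component $J$ has $J(0)=u_+\wedge\dot\omega$ and $J(\ell)=-u_-\wedge\dot\omega$. The function $J(s)$ is a combination of $e^s$ and $e^{-s}$, and the coefficient of $e^s$ is $\pm\Lambda_M(\dot\omega)$. Therefore
\begin{equation}\label{6.2}
\Lambda_M(\dot\omega)=\pm\frac{(u_-+u_+/m)\wedge\dot\omega}{2\sinh\ell},\qquad|\Lambda_M|\asymp\frac1m .
\end{equation}
In particular $e_M$ is a submersion, so preimages of null sets are null.

\begin{proof}[Proof of Theorem \ref{T2} when $\Gamma$ has cusps]
We use Sullivan's theorem \cite{Sul}, in the form given in \cite[\S1.2]{KM}: if $y_n>0$, then for almost every ray $c$ from a given point, $Y(c(n))\ge y_n$ holds for finitely or infinitely many integers $n$ according as $\sum1/y_n$ converges or diverges. Rays with the same endpoint stay at bounded distance. So for almost every $\omega$, every $M$ and $a\in\{\frac13,1\}$,
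\begin{equation}\label{6.3}
\limsup_{s\to\infty}\frac{Y(c_M(s))}{\psi(e^{as})}=\begin{cases}0&\text{if \eqref{1.5} holds},\\ \infty&\text{otherwise},\end{cases}
\end{equation}
and also $Y(c_M(s))\le s^2$ for large $s$. If \eqref{1.5} holds, then $Y(o_M)=o(\psi(Q))$, and we conclude by \eqref{6.1} and Lemma \ref{L6.1}.

Suppose that \eqref{1.5} fails. We will show that the counting function has jumps of the same order as the main term. Fix $M$, and let $s\to\infty$ along a sequence on which $P:=\psi(e^s)=o(Y(c_M(s)))$. Choose coordinates in which $c_M(s)$ lies at height $\asymp Y(c_M(s))$ in a cusp of width one at $\infty$. All orbit points then have height $O(1)$, and the orbit contains a row of spacing one at a height $y_0\asymp1$.

After a translation and possibly a reflection, $c_M$ is a semicircle running from $2T$ to $0$, where $P=o(T)$. The points $\omega$ and $M\omega$ lie on its ascending part and have real part $2T+O(1)$. The top is reached at a time $s^*\le s+\log T+O(1)$, and $T\ll(s^*)^2$. So $c_M$ comes down to height $y_0$ by time $s+O(\log s)$. With $X_0=4T^2/(y_0\im\omega)$, this gives $\log X_0\le s+O(\log s)$.

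Consider the $\gg P$ points $z=x+iy_0$ of the row with $1\le x\le P$. They satisfy
\[
2\cosh r=X_0\big(1+O(P/T)\big),\qquad2\cosh r'\sim X_0/m,\qquad0<\sinh d_M\ll P .
\]
By \eqref{2.1}, they have $0<\vartheta\le\alpha:=CP/X_0^2$ if $C$ is large. Put $Q_\pm^2=X_0(1\pm CP/T)$, and let $\xi_\pm$ correspond to this same $\alpha$. Then $\xi_\pm\to0$ and $\psi(Q_\pm)\le P\le\xi_\pm Q_\pm^2\ll P$. The two values of the right side of \eqref{1.1} differ by $o(P)$. On the other hand, every pair counted for $Q_-$ is counted for $Q_+$, and the points above show that $\RR_{Q_+}(\xi_+)-\RR_{Q_-}(\xi_-)\gg P$. So \eqref{1.1} does not hold down to $\psi$.
\end{proof}

\section{The cocompact case}\label{sec7}

Let $\Gamma$ be cocompact, so that $Y\ll1$. We first show that the forms $\Lambda_M$ are pairwise transverse at almost every point.

\begin{lemma}\label{L7.1}
There is a constant $C$ such that almost every $\omega\in U$ lies, for some $c>0$, in the set $U_c$ of points at which
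\[
\min\big\{|\det(\omega,M\omega,M'\omega)|,\ |\Lambda_M\wedge\Lambda_{M'}|\big\}\ge c\,(mm')^{-C}\quad\text{for all }M\ne M'.
\]
\end{lemma}

\begin{proof}
By \eqref{6.2}, $(mm')^2|\Lambda_M\wedge\Lambda_{M'}|$ is comparable to the absolute value of
\[
\det\big(\omega,\ M^{-1}\omega+M\omega/m,\ M'^{-1}\omega+M'\omega/m'\big).
\]
Let $\Phi$ be this determinant or $\det(\omega,M\omega,M'\omega)$. For any distinct $M,M'\ne1$ in $\PSL_2(\R)$, it is real analytic in $\omega$ away from their fixed points. Let $\omega$, rescaled, tend to a generic null vector $b$. Then $m,m'\to\infty$, and the rescaled $\Phi$ tends to $\det(b,M^{\mp1}b,M'^{\mp1}b)$. This is nonzero, since three distinct points of a conic are not collinear. So $\Phi$ vanishes on no open set.

Let $\ell_0>0$ be a lower bound on $U$ for the distance between orbit points. Consider all $M,M'\in\PSL_2(\R)$ with $\mm,\mm'\le T$ such that $\omega,M\omega,M'\omega$ are $\ell_0$-separated for every $\omega\in U$, and all squares $U'\subset U$ of side $T^{-3}$. The minimum of $\max_{U'}|\Phi|$ over this compact family is a positive semialgebraic function of $T$. Hence it is at least $T^{-C}$ for large $T$. So the tame set $\{\omega\in U:|\Phi|<T^{-C}\}$ contains no such square, and the thinning argument of Section \ref{sec3} shows that its area is $O(T^{-3})$. Sum over the $O(T^2)$ pairs in $\Gamma$ and over dyadic $T$, and apply the Borel--Cantelli lemma.
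\end{proof}

Give $\mathcal X=\Gamma\backslash\PSL_2(\R)$ its Haar probability measure and the metric induced by a left invariant one, and let $n(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. We use effective equidistribution \cite{Bur} and mixing \cite{Rat} of the horocycle flow. After smoothing they give $\delta\in(0,1)$ such that, for $S\ge1$, every $S$-Lipschitz $\varphi:\mathcal X\to[-1,1]$ and every $x_0\in\mathcal X$,
\begin{equation}\label{7.1}
\begin{split}
\frac1T\int_0^T\varphi(x_0n(t))\,dt&=\int\varphi+O(ST^{-\delta}),\\
\int\varphi(x)\varphi(xn(t))\,dx&=\Big(\int\varphi\Big)^2+O(S^2|t|^{-\delta}).
\end{split}
\end{equation}
The next lemma follows from these by repeated use of the Cauchy--Schwarz inequality, as in the generalized von Neumann inequality of Gowers \cite{Gow}.

\begin{lemma}\label{L7.2}
There is a constant $C_1$ with the following property. Let $S\ge2$, $k\ge1$ and $T\ge S^{C_1^k}$. For $1\le i\le k$ let $x_i\in\mathcal X$, let $\varphi_i:\mathcal X\to[-1,1]$ be $S$-Lipschitz, and let $\Lambda_i$ be a linear form on $\R^2$. Assume that $S^{-1}\le|\Lambda_i|\le S$ and $|\Lambda_i\wedge\Lambda_{i'}|\ge S^{-1}$ for $i\ne i'$. Then
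\[
\bigg|\frac1{T^2}\int_{[0,T]^2}\prod_i\varphi_i\big(x_in(\Lambda_it)\big)\,dt-\prod_i\int\varphi_i\bigg|\le\frac1S .
\]
\end{lemma}

\begin{proof}
The case $k=1$ follows from \eqref{7.1}. Let $k\ge2$. The induction hypothesis is available for $k-1$ functions with $S^{C_1}$ in place of $S$. Write $\varphi_1=\int\varphi_1+2\varphi$. The constant part gives the main term, with error at most $S^{-C_1}$. It remains to bound the average, say $I$, when $\int\varphi_1=0$.

Let $v$ be a unit vector with $\Lambda_kv=0$. Then $|\Lambda_1v|\ge S^{-2}$. Replace $t$ by $t+sv$ and average over $0\le s\le S^a$. This changes $I$ by $O(S^a/T)$ and does not affect the $k$th factor, which we remove by Cauchy--Schwarz. Up to this error, $I^2$ is bounded by the mean over $s,s'$ of the analogous average for the $k-1$ functions
\[
\varphi_i^*(x)=\varphi_i\big(xn(s\Lambda_iv)\big)\,\varphi_i\big(xn(s'\Lambda_iv)\big),\qquad i<k.
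\]
Their Lipschitz constants are $O(S^{2a+3})$. By induction that average is at most $|\int\varphi_1^*|+S^{-C_1}$. By \eqref{7.1}, the mean of $|\int\varphi_1^*|$ over $s,s'$ is $O(S^{2-(a-2)\delta})$. No constant here depends on $k$, so it suffices to choose first $a$ and then $C_1$ large.
\end{proof}

Let $\EE_R(M,j,p)$ be the set of $\omega\in U$ such that $\Gamma\omega$ has a point within distance $p$ of the segment $c_M([R-j-2,R-j])$. Fix $c>0$, let $R_0$ be large, and put $T=\exp\sqrt{R_0}$.

\begin{lemma}\label{L7.3}
Let $R_0\le R\le2R_0$, and let $U'\subset U$ be a square that meets $U_c$ and has side between $Te^{-R}$ and $2Te^{-R}$. Let $1\le k\le5\log R_0/\log\log R_0$. Let $M_1,\dots,M_k$ be distinct, and let $j_i\ge0$ and $p_i\le1$ satisfy $\mm_i,e^{j_i},p_i^{-1}\le R_0^{10}$. Then the proportion of $U'$ covered by $\bigcap_i\EE_R(M_i,j_i,p_i)$ lies between $\prod_i(p_i/C)$ and $\prod_i(Cp_i)$, for a constant $C$.
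\end{lemma}

\begin{proof}
Take $\omega_1\in U'\cap U_c$ and write $\omega=\omega_1+e^{-R}t$. Put $x_M(\omega)=\Gamma g_M(\omega)a_R$, where $a_R$ is the map $z\mapsto e^{-R}z$. We have
\[
g_M(\omega)=g_M(\omega_1)\,n\big(e^{-R}\Lambda_Mt+O(T^2e^{-2R})\big)\,b,
\]
with $b$ lower triangular and within $O(Te^{-R})$ of the identity. Conjugation by $a_R^{-1}$ does not expand $b$, so $x_M(\omega)$ is within $O(T^2e^{-R})$ of $x_M(\omega_1)n(\Lambda_Mt)$.

Let $D_j(\Gamma g)$ be the distance from $\Gamma\omega_1$ to the segment $g(i[e^j,e^{j+2}])$. This function on $\mathcal X$ is $O(e^j)$-Lipschitz. For $p\le2$ the set $\{D_j\le p\}$ has measure $\asymp p$. Indeed, the number of orbit points within distance $p$ of the segment is bounded, and its mean is $\asymp p$ by unfolding. Up to $O(e^{-R/2})$, the distance in the definition of $\EE_R(M,j,p)$ equals $D_j(x_M(\omega_1)n(\Lambda_Mt))$.

We can therefore majorize and minorize the indicator of each $\EE_R(M_i,j_i,p_i)$ by functions $\varphi_i(x_{M_i}(\omega_1)n(\Lambda_{M_i}t))$, where $\varphi_i:\mathcal X\to[0,1]$ is $R_0^{O(1)}$-Lipschitz and $\int\varphi_i\asymp p_i$. Apply Lemma \ref{L7.2} with $S=\exp(R_0^{1/4})$. Its hypotheses hold by \eqref{6.2} and the definition of $U_c$, and because $C_1^k=R_0^{o(1)}$. The error $1/S$ is negligible, as $\prod\int\varphi_i\ge\exp(-O(\log^2R_0))$.
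\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} when $\Gamma$ is cocompact]
It suffices to treat almost every $\omega\in U_c$.

\emph{Assume \eqref{1.6}.} By Lemma \ref{L6.1} we must show that $Z(\eps H)=o(H)$. As before, we may take $R=R_0$ to be an integer and $H\ge\psi(e^{R/3})$ to be a power of $2$. The argument for \eqref{6.1} covers $H>R^2$, so let $H\le R^2$. By Lemma \ref{L6.2} and the Borel--Cantelli lemma, almost surely $Z(R^4)=0$ for all large $R$.

Every pair $(M,z)$ counted by $Z(\eps H)$ then satisfies $\eps H\ll\mm e^j\ll R^4$. By Lemma \ref{L2.1} it places $\omega$ in $\EE_R(M,j,p_{M,j})$, where $p_{M,j}=CHe^{-2j}\mm^{-2}$. In this range of $(M,j)$,
\[
p_{M,j}\ll_\eps1/H,\qquad\sum_{M,j}p_{M,j}\,e^{j/2}\ll_\eps1 .
\]
Let $k$ be the number of distinct $M$ that occur, and let $j_M$ be the largest depth occurring with $M$. Put $k_0=\lceil4\log R/\log\log R\rceil$. By Lemma \ref{L7.3}, the set of $\omega\in U_c$ with $k\ge k_0$ has measure $\ll C_\eps^{k_0}/k_0!\ll R^{-3}$. Similarly, the set where $k<k_0$ and $\sum j_M\ge6\log R$ has measure $\ll R^{-3}\sum_kC_\eps^k/k!\ll R^{-3}$. There are $O(\log R)$ values of $H$ for each $R$. So almost surely, for large $R$, we have $k<k_0$ and $\sum j_M<6\log R$.

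Suppose that three points $z$ occur with the same $M$ and form a set of diameter $l$. They lie within $O_\eps(1/H)$ of a geodesic, so their determinant is $\ll e^{O(l)}/H$. As $\omega\in U_c$, it is also $\gg e^{-O(l)}$. Hence $l\gg\log H$, and $M$ occurs with $O(1+j_M/\log H)$ points. Therefore
\[
Z(\eps H)\ll\frac{\log R}{\log\log R}+\frac{\log R}{\log H},
\]
which is $o(H)$ by \eqref{1.6}.

\emph{Assume that \eqref{1.6} fails.} Then there are a constant $A$ and arbitrarily large $R_0$ such that
\[
\psi(e^{2R_0})\le H:=A\log R_0/\log\log R_0 .
\]
Put $k=\lfloor H/(20A)\rfloor$ and $p=H^{-6}$. Choose distinct $M_1,\dots,M_k$ with $H^2\le\mm_i\le H^3$, and let $\EE_R(p)=\bigcap_i\EE_R(M_i,1,p)$.

Suppose that $\omega\in U_c\cap\EE_R(p)$ for some $R\in[R_0,2R_0]$, so that $H\ge\psi(Q)$. For each $i$, the orbit point close to $c_{M_i}$ has $r'<r\le R$. By \eqref{2.1} and the definition of $U_c$, it also has $0<\vartheta\ll m_i^2p/X^2=o(\alpha)$. Thus $\NN_{M_i}\ge1$, and Lemma \ref{L6.1} gives
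\[
\RR_Q(\xi)\ge B_QR_2(\xi)+k-o(H).
\]
If this happens for arbitrarily large $R_0$, then \eqref{1.1} does not hold down to $\psi$. So it suffices to show that the set $\mathcal A$ of those $\omega\in U_c$ which lie in no $\EE_R(p)$ with $R_0\le R\le2R_0$ has measure $o(1)$.

Let $R_l=R_0+3l\sqrt{R_0}$, and let $\mathcal P_l$ be the dyadic partition of $U$ into squares of side in $[Te^{-R_l},2Te^{-R_l})$. Let $l\le\sqrt{R_0}/3$. By Lemma \ref{L7.3}, $\EE_{R_l}(p/2)$ covers a proportion at least $(p/2C)^k=R_0^{-3/10+o(1)}$ of each square of $\mathcal P_l$ that meets $\mathcal A$. When $\omega$ moves within a square of $\mathcal P_{l+1}$, the orbit and the segments in question move by $O(T^{-2})$. So a square of $\mathcal P_{l+1}$ that meets $\EE_{R_l}(p/2)$ is contained in $\EE_{R_l}(p)$, and it misses $\mathcal A$. The total area of the squares meeting $\mathcal A$ is thus multiplied by at most $1-R_0^{-1/3}$ at each step. There are $\gg\sqrt{R_0}$ steps, so this area tends to zero.
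\end{proof}

\end{document}
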